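\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\tw}{\mathrm{tw}}

\title{The growth rate of multicolor Ramsey numbers\\ of tightly connected hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(G;q)$ be the $q$-color Ramsey number of a fixed $k$-uniform hypergraph $G$. Brada\v{c}, Fox and Sudakov found the tower height of $r(G;q)$ as a function of $q$ when $k=3$, and asked what happens for larger $k$. We study this question for tightly connected hypergraphs of any uniformity. We show that $r(G;q)$ has the largest possible height, $k$, unless some proper nonempty set of vertices meets all edges in the same number of points, in which case the height is at most $k-1$. When the vertex links are also tightly connected, we characterize the hypergraphs with single-exponential growth and prove that no growth rate lies between single and double exponential. For such hypergraphs we determine the height exactly when $k=4$. This covers all $4$-uniform tight cycles and all triangulations of connected $3$-manifolds.
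\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph, or $k$-graph, $G$, the Ramsey number $r(G;q)$ is the least $N$ such that every coloring of the $k$-subsets of an $N$-set with $q$ colors contains a monochromatic copy of $G$. We are interested in the regime where $G$ is fixed and $q$ is large. Define the tower function by $\tw_1(x)=x$ and $\tw_{h+1}(x)=2^{\tw_h(x)}$. We say that $r(G;q)$ \emph{has height $h$} if there are $c,C>0$ such that $\tw_h(q^c)\le r(G;q)\le \tw_h(q^C)$ for all large $q$.

For a graph with at least two edges, the height is $1$ if the graph is bipartite and $2$ otherwise. Finer questions are much harder: only recently were triangles and other odd cycles shown to have superexponential growth (see \cite{Steiner}). For hypergraphs, even the height is poorly understood. Erd\H{o}s and Rado \cite{ER} proved that for fixed $t\ge k$,
\begin{equation}\label{eq:ER}
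r(K_t^{(k)};q)\le \tw_k(O(q\log q)),
\end{equation}
so the height never exceeds $k$. The stepping-up construction of Erd\H{o}s and Hajnal (see \cite{GRS}) shows that large cliques attain this height.

Axenovich, Gy\'arf\'as, Liu and Mubayi \cite{AGLM} asked which $3$-graphs have double-exponential growth and which jumps in the growth rate occur. Brada\v{c}, Fox and Sudakov \cite{BFS} answered this by finding the height for every $3$-graph. They also posed the general question and tentatively conjectured that the height always exists.

\begin{problem}[\cite{BFS}]\label{prob}
For a given $k$-graph $G$, find the height of $r(G;q)$, if there is one.
\end{problem}

They noted that their methods leave even simple $4$-graphs undecided. Their example has two parts of size $t\ge3$, and its edges are all sets with two vertices in each part. For this $4$-graph their bounds are single and double exponential.

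We address Problem~\ref{prob} in every uniformity under natural connectivity assumptions. Throughout, hypergraphs have no isolated vertices, which makes no difference for large $q$.

\begin{defn}\label{def}
Two edges of a $k$-graph $G$ are \emph{adjacent} if they share $k-1$ vertices. We call $G$ \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive ones are adjacent. We call $G$ \emph{normal} if it is tightly connected and, for every vertex $v$, the edges containing $v$ form a tightly connected hypergraph.

Two vertices $v,v'$ are \emph{exchangeable} if $S\cup\{v\}$ and $S\cup\{v'\}$ are edges for some $(k-1)$-set $S$. The \emph{classes} of $G$ are the classes of the equivalence relation generated by the exchangeable pairs.
\end{defn}

Adjacent edges meet each class in the same number of vertices. So if $G$ is tightly connected with classes $V_1,\dots,V_s$, then every edge meets $V_i$ in the same number $k_i\ge1$ of vertices. We order the classes so that $k_1\ge\dots\ge k_s$ and call $(k_1,\dots,k_s)$ the \emph{type} of $G$. We also put
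\[
m(G)=k-s=\sum_{i=1}^s(k_i-1).
\]
Our first result bounds the height in terms of the type. In particular, it decides when the height is maximal.

\begin{theorem}\label{thm:tight}
Let $k\ge2$ and let $G$ be a tightly connected $k$-graph with at least two edges, of type $(k_1,\dots,k_s)$. There are $c,C>0$ such that the following hold for all large $q$.
\begin{enumerate}[label=\alph*)]
\item If $s=1$, then $\tw_k(cq)\le r(G;q)\le\tw_k(Cq\log q)$.
\item If $s\ge2$, then $r(G;q)\le \tw_{k-1}(q^C)$.
\item In all cases, $\tw_{k_1}(q^c)\le r(G;q)\le\tw_{m(G)+1}(q^C)$.
\end{enumerate}
\end{theorem}

Part c) determines the height whenever at most one $k_i$ exceeds $1$. Its lower bound uses only one class. Our second result shows that in a normal hypergraph several classes can together force a greater height.

\begin{theorem}\label{thm:normal}
Let $k\ge2$, let $G$ be a normal $k$-graph with at least two edges and let $m=m(G)$.
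\begin{enumerate}[label=\alph*)]
\item If $m\le2$, then $r(G;q)$ has height $m+1$.
\item If $m\ge2$, then $r(G;q)\ge 2^{2^{q^{\Omega(1)}}}$.
\item There is an absolute constant $A$ such that if $h\ge3$ and $m\ge Ah^2\log h$, then $r(G;q)\ge\tw_h(q^{\Omega(1)})$.
\end{enumerate}
\end{theorem}

Thus a normal hypergraph of any uniformity has single-exponential growth exactly when its type is $(2,1,\dots,1)$, and the next possible rate is double exponential. If $k=4$, then either $m\le2$ or $s=1$, and the two theorems together give a complete answer.

\begin{corollary}\label{cor:four}
If $G$ is a normal $4$-graph with at least two edges and $s$ classes, then $r(G;q)$ has height $5-s$.
\end{corollary}

The example from \cite{BFS} is normal and has type $(2,2)$, so its growth is double exponential. We do not settle Problem~\ref{prob} in full, and the conjecture of \cite{BFS} remains open for general $k$-graphs with $k\ge4$.

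After a few comments on the type, we prove both theorems in Section~\ref{sec:proofs}, treating first the upper and then the lower bounds. Section~\ref{sec:examples} applies them to tight cycles, triangulations and matroids, and Section~\ref{sec:concluding} lists open questions. Logarithms are in base $2$. We use without comment that $\tw_a(\tw_b(x))=\tw_{a+b-1}(x)$, and that $\tw_h(x)^a\le\tw_h(x^a)$ for integers $x\ge2$ and $a\ge1$.

\subsection{About the type}

Let $G$ be tightly connected. If a set $U$ meets all edges in the same number of vertices, then it contains both or neither of any two exchangeable vertices. Hence the sets with this property are exactly the unions of classes. In particular, $s\ge2$ if and only if some proper nonempty set has this property, and $m(G)=0$ if and only if $G$ is $k$-partite. For example, a connected graph has type $(1,1)$ if it is bipartite and type $(2)$ otherwise.

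Following the vertices of an edge along a sequence of adjacent edges is a familiar idea. It underlies Joswig's group of projectivities \cite{Joswig} and Sankar's work on Tur\'an densities of tight cycles \cite{Sankar}. In Ramsey theory, Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete and Yu \cite{CFG} used tight components to study the growth of off-diagonal Ramsey numbers.

\section{Proofs of Theorems \ref{thm:tight} and \ref{thm:normal}}\label{sec:proofs}

\subsection{Upper bounds}

The upper bounds come from the standard product argument. For $t\ge\max_i k_i$, let $K(k_1,\dots,k_s;t)$ be the hypergraph with $s$ disjoint parts of size $t$ whose edges are all sets with exactly $k_i$ vertices in the $i$-th part for every $i$.

\begin{lemma}\label{lem:upper}
Fix positive integers $k_1,\dots,k_s$ with sum $k$, and fix $t\ge k$. Then
\[
r(K(k_1,\dots,k_s;t);q)\le\tw_{k-s+1}(q^{O(1)}).
\]
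\end{lemma}

\begin{proof}
We use induction on $s$. The case $s=1$ is \eqref{eq:ER}, or the pigeonhole principle if $k=1$.

For $s\ge2$, let $H=K(k_1,\dots,k_{s-1};t)$, $R=r(H;q)$ and $Q=qR^{(s-1)t}$. Take disjoint sets $X$ and $Y$ with $|X|=R$ and $|Y|=r(K_t^{(k_s)};Q)$, and consider a $q$-coloring of the $k$-subsets of $X\cup Y$.

Each $k_s$-subset $f$ of $Y$ defines a coloring of the $(k-k_s)$-subsets of $X$, in which $e$ receives the color of $e\cup f$. Label $f$ with a monochromatic copy of $H$ in this coloring, together with its color. There are at most $Q$ labels, so some $t$-subset of $Y$ has the same label on all its $k_s$-subsets. This $t$-set and the common copy of $H$ form the required monochromatic hypergraph. By induction $R\le\tw_{k-k_s-s+2}(q^{O(1)})$, and therefore
\[
|X|+|Y|\le \tw_{k_s}(Q^{O(1)})\le\tw_{k-s+1}(q^{O(1)}).\qedhere
\]
\end{proof}

\subsection{Lower bounds}

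\noindent\textbf{Proof sketch.}
We use two colorings of an ordered ground set of size $\tw_h(q^{\Omega(1)})$. The first is an iterated stepping-up coloring. If $G$ is tightly connected and monochromatic, this coloring lets us divide the ground set into intervals, each meeting all edges of $G$ in the same number of vertices, and this number is less than $h$. That suffices for Theorem~\ref{thm:tight}.

Now suppose that $G$ is normal, of type $(2,2)$ say, and that $h=3$. Then there are two intervals, and each edge has the form $aa'bb'$, with $a<a'$ in the first interval and $b<b'$ in the second. Normality gives two edges $a_1a_2bb'$ and $a_2a_3bb'$ with $a_1<a_2<a_3$, and a similar pair of edges for the second interval.

We give every vertex a short \emph{name} relative to every pair. We do this so that in each $4$-set $aa'bb'$, either $a,a'$ have different names relative to $bb'$, or $b,b'$ have different names relative to $aa'$. The second coloring records which case occurs, a binary digit in which the two names differ, and its value in the first name. If the first case occurs on $G$, then the recorded digit of the name of $a_2$ relative to $bb'$ must be both $0$ and $1$. The second case is symmetric. On $N$ vertices the names need only $O(\log\log N)$ digits, which gives a double-exponential bound.

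\medskip
We begin with the first coloring. A \emph{dyadic interval} is a set of integers of the form $[a2^i,(a+1)2^i)$ with $a,i\ge0$. If its length is $2^{i+1}$, we say that it has \emph{level} $i$. It is \emph{branching} for a set $e$ if $e$ meets both of its halves. An interval that is branching for a set is also branching for every superset.

A $k$-set $e$ of nonnegative integers has exactly $k-1$ branching intervals. They are the internal nodes of a binary tree whose leaves, from left to right, are the elements of $e$. The \emph{shape} of $e$ is this ordered tree without its labels. There are at most $4^k$ shapes.

A \emph{cut} of a $k$-graph $G$ on the integers is an integer $\theta$ such that, for some $1\le j\le k-1$, every edge of $G$ has exactly $j$ vertices smaller than $\theta$.

\begin{lemma}\label{lem:cut}
Let $2\le h\le k$, let $L\ge1$ be an integer and let $N=\tw_h(L)$. There is a coloring $\phi_{h,k}$ of the $k$-subsets of $\{0,\dots,N-1\}$ with $O_k(L)$ colors in which every monochromatic tightly connected $k$-graph has a cut.
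\end{lemma}

\begin{proof}
We use induction on $h$. The color of $e$ always includes its shape. Let $G$ denote a monochromatic tightly connected $k$-graph.

For $h=2$, we also record the level of the smallest dyadic interval containing $e$, which takes one of $L$ values. For adjacent edges of $G$, these intervals intersect and have the same length, so they coincide. Hence all edges of $G$ have the same interval. Since they also have the same shape, the first element of its right half is a cut.

Now let $h\ge3$. Call a branching interval of $e$ \emph{heavy} if each of its halves contains at least two vertices of $e$. The shape determines whether $e$ has a heavy interval. If it has one, we record nothing more. Otherwise its branching intervals form a chain and contain $k,k-1,\dots,2$ vertices of $e$, respectively. Their levels then form a $(k-1)$-subset $D(e)$ of $\{0,\dots,\tw_{h-1}(L)-1\}$, and we also record $\phi_{h-1,k-1}(D(e))$. The number of colors is $O_k(L)$.

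Suppose first that the edges of $G$ have heavy intervals. Descend from the root of the tree of $e$, always moving to the child that is not a leaf, and let $I(e)$ be the first heavy interval reached. The number $w=|e\cap I(e)|$ depends only on the shape. Every branching interval of $e$ either contains $I(e)$ or lies in one of its halves, and in the latter case it contains at most $w-2$ vertices of $e$.

If $e'$ is adjacent to $e$, then $I(e)$ is branching for $e'$ and contains at least $w-1$ vertices of $e'$. Thus $I(e)\supseteq I(e')$, and by symmetry $I(e)=I(e')$. All edges of $G$ therefore have the same interval $I(e)$, and the first element of its right half is a cut.

Suppose next that the edges of $G$ have no heavy intervals. If $e$ and $e'$ are adjacent, then the $k-2$ branching intervals of $e\cap e'$ are branching for both, so $|D(e)\cap D(e')|\ge k-2$. Hence the sets $D(e)$ form a tightly connected $(k-1)$-graph, which is monochromatic under $\phi_{h-1,k-1}$. By induction, there are $\theta$ and $1\le j\le k-2$ such that each $D(e)$ has exactly $j$ elements smaller than $\theta$.

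Divide the ground set into dyadic intervals of length $2^\theta$, which we call blocks. For each edge $e$, one block $B(e)$ contains $j+1$ vertices of $e$ and every other block contains at most one. The number $p$ of vertices of $e$ to the left of $B(e)$ depends only on $j$ and the shape.

We claim that $B(e)=B(e')$ whenever $e$ and $e'$ are adjacent. If not, we may assume that $B(e)$ lies to the left of $B(e')$. Since $e'$ has at most one vertex in $B(e)$, the vertex of $e\setminus e'$ lies in $B(e)$. So $e'$ contains the $p$ vertices of $e$ to the left of $B(e)$, as well as $j\ge1$ vertices of $B(e)$. This gives more than $p$ vertices of $e'$ to the left of $B(e')$, a contradiction.

All edges thus have the same block $B$, and each has $p$ vertices to its left and $j+1\le k-1$ vertices inside it. If $p\ge1$, then $\min B$ is a cut. Otherwise $\max B+1$ is a cut.
\end{proof}

Say that a partition of the ground set into intervals is \emph{uniform} for $G$ if, for each part $J$, the number $|e\cap J|$ is positive and is the same for all edges $e$ of $G$. We call this number the \emph{weight} of $J$. Every class of $G$ lies inside one part of a uniform partition. The \emph{position} of a vertex in an edge is its rank when the edge is listed in increasing order.

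\begin{corollary}\label{cor:intervals}
Let $h,k\ge2$, let $L\ge2$ be an integer and let $N=\tw_h(L)$. There is a coloring of the $k$-subsets of $\{0,\dots,N-1\}$ with $L^{O_k(1)}$ colors in which every monochromatic tightly connected $k$-graph has a uniform partition with all weights at most $h-1$.
\end{corollary}

\begin{proof}
For every $\ell\ge h$ and every range of $\ell$ consecutive positions, record the color under $\phi_{h,\ell}$ of the vertices in these positions. Given a monochromatic tightly connected $G$, choose a uniform partition with as many parts as possible.

Suppose that a part $J$ has weight $\ell\ge h$. The sets $e\cap J$ form a tightly connected $\ell$-graph. They occupy the same positions in all edges, so this $\ell$-graph is monochromatic under $\phi_{h,\ell}$. By Lemma~\ref{lem:cut} it has a cut. Dividing $J$ there gives a uniform partition with more parts, a contradiction.
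\end{proof}

We turn to the names. Constructing them is an instance of the grid Ramsey problem, which arises from Shelah's cube lemma (see \cite{GRS}). On $2^n$ points, the construction of Conlon, Fox, Lee and Sudakov \cite{CFLS} uses $2^{n^{2/5+o(1)}}$ names. That is too many for our purposes, so we use a random construction instead.

\begin{lemma}\label{lem:names}
Let $n\ge1$ be an integer and let $|X|\le2^n$. There are a set $Y$ of size $O(n^3)$ and maps $\alpha,\beta\colon X^3\to Y$ such that, for all $a\ne a'$ and $b\ne b'$ in $X$,
\[
\alpha(a;b,b')\ne\alpha(a';b,b')\qquad\text{or}\qquad\beta(b;a,a')\ne\beta(b';a,a').
\]
\end{lemma}

\begin{proof}
Let $T=3n+3$. For every $x\in X$ and every binary string $\sigma$ of length less than $T$, choose bits $f(x,\sigma)$ and $g(x,\sigma)$ uniformly and independently at random. For $a,b\in X$, define $\pi(a,b)\in\{0,1\}^T$ one bit at a time: the bit following a prefix $\sigma$ is $f(a,\sigma)+g(b,\sigma)$ modulo $2$.

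For $b\ne b'$, let $\mathcal T_g(b,b')$ be the set of strings $\sigma$ of length less than $T$ such that $g(b,\tau)=g(b',\tau)$ for every proper prefix $\tau$ of $\sigma$. Define $\mathcal T_f(a,a')$ in the same way using $f$. Put $z=5n+4$. We claim that the following two properties hold with positive probability.
\begin{enumerate}[label=(\roman*)]
\item For all $a$ and $b\ne b'$, some proper prefix $\sigma$ of $\pi(a,b)$ has $g(b,\sigma)\ne g(b',\sigma)$. For all $b$ and $a\ne a'$, some proper prefix $\tau$ of $\pi(a,b)$ has $f(a,\tau)\ne f(a',\tau)$.
\item Each of the sets $\mathcal T_f(a,a')$ and $\mathcal T_g(b,b')$ has at most $zT^2$ elements.
\end{enumerate}

For fixed $a,b,b'$, the bits $g(b',\cdot)$ are independent of $f(a,\cdot)$ and $g(b,\cdot)$, which determine $\pi(a,b)$. So the first requirement in (i) fails for this triple with probability $2^{-T}$. The same holds for the second requirement. Hence (i) fails with probability at most $2\cdot2^{3n}\cdot2^{-T}=1/4$.

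For (ii), let $Z_t$ be the number of strings of length $t$ in a fixed set $\mathcal T_g(b,b')$. This is a branching process with $Z_0=1$, in which each string independently has two children or none, each with probability $1/2$. Therefore $\mathbb E(1+1/T)^{Z_t}=1+x_t$, where
\[
x_0=1/T,\qquad x_{t+1}=x_t+x_t^2/2.
\]
Since $1/u+1/(2u^2)\le1/(u-1)$ for $u\ge2$, induction gives $x_t\le1/(T-t)\le1$ for all $t<T$. By Markov's inequality,
\[
\mathbb P(Z_t\ge zT)\le2(1+1/T)^{-zT}\le2^{1-z}.
\]
The same estimate holds for $f$. As $T\le8^n$, property (ii) fails with probability at most $2\cdot4^n\cdot T\cdot2^{1-z}\le1/4$. This proves the claim, and we fix $f$ and $g$ satisfying (i) and (ii).

Number the elements of each set $\mathcal T_f(a,a')$ and $\mathcal T_g(b,b')$ with distinct integers from $1$ to $zT^2$. Given $a$ and $b\ne b'$, let $\sigma$ be the shortest prefix of $\pi(a,b)$ with $g(b,\sigma)\ne g(b',\sigma)$. Then $\sigma\in\mathcal T_g(b,b')$, and we let $\alpha(a;b,b')$ consist of the number of $\sigma$ in this set and the bit $f(a,\sigma)$. Likewise, given $b$ and $a\ne a'$, let $\tau$ be the shortest prefix of $\pi(a,b)$ with $f(a,\tau)\ne f(a',\tau)$. We let $\beta(b;a,a')$ consist of the number of $\tau$ in $\mathcal T_f(a,a')$ and the bit $g(b,\tau)$. Both maps take values in a set of size $2zT^2=O(n^3)$. When their last two arguments coincide, we define them arbitrarily.

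Suppose that the conclusion fails for $a,a',b,b'$, and let $\sigma$ and $\tau$ be the two prefixes of $\pi(a,b)$ defined above. The equality of the values of $\alpha$ says that $\sigma$ is also a prefix of $\pi(a',b)$ and that $f(a,\sigma)=f(a',\sigma)$. The first fact gives $f(a,\rho)=f(a',\rho)$ for every proper prefix $\rho$ of $\sigma$, and the second gives this for $\rho=\sigma$. Hence $\tau$ is longer than $\sigma$. In the same way, the equality of the values of $\beta$ shows that $\sigma$ is longer than $\tau$. This is a contradiction.
\end{proof}

With more pairs available, we can shorten the names repeatedly. Let $d_1=1$, and let $d_{j+1}$ be the least positive integer $d$ such that $d-\lfloor\log(d+1)\rfloor\ge d_j$. Then $d_2=2$ and $d_{j+1}\le d_j+\lceil\log d_j\rceil+2$, so $d_j=O(j\log j)$ for $j\ge2$.

\begin{lemma}\label{lem:many}
Let $j\ge1$, let $d=d_j$, let $R\ge2$ be an integer and let $|X|\le\tw_j(R)$. There are functions $F_1,\dots,F_d$ on $X\times(X^2)^{d-1}$, each taking at most $R^{O_j(1)}$ values, with the following property. For any pairs $(u_1,u_1'),\dots,(u_d,u_d')\in X^2$ with $u_i\ne u_i'$ for all $i$, there is an $i$ such that
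\[
F_i(u_i;w_i)\ne F_i(u_i';w_i),
\]
where $w_i$ is the list of the other $d-1$ pairs.
\end{lemma}

\begin{proof}
For $j=1$, take the identity. Suppose that the lemma holds for $j$, and let $d=d_{j+1}$ and $|X|\le\tw_{j+1}(R)$. Apply Lemma~\ref{lem:names} with $n=\tw_j(R)$. The resulting set $Y$ has size at most $\tw_j(R^{O(1)})$, so by induction there are suitable functions $F_1',\dots,F'_{d_j}$ for $Y$, each taking $R^{O_j(1)}$ values.

For $i\ne\ell$, define the name of an element $u$ of the $i$-th pair relative to the $\ell$-th pair to be $\alpha(u;u_\ell,u_\ell')$ if $i<\ell$, and $\beta(u;u_\ell,u_\ell')$ if $i>\ell$. A \emph{plan} consists of a set $I\subseteq[d]$ of size $d_j$ and a map $\lambda\colon I\to[d]\setminus I$. Given a plan, replace both elements of each pair $i\in I$ by their names relative to the pair $\lambda(i)$. This produces $d_j$ pairs of elements of $Y$.

We let $F_i(u;w_i)$ be a list with one entry for each plan with $i\in I$. If $i$ is the $t$-th element of $I$, this entry is the value of $F_t'$ on the name of $u$ and the other $d_j-1$ renamed pairs. Since $\lambda$ takes its values outside $I$, the entry depends only on $u$ and $w_i$. There are $O_j(1)$ plans, so $F_i$ takes $R^{O_j(1)}$ values.

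It remains to find, for any given pairs, a plan in which each renamed pair consists of two distinct names. Say that $\ell$ \emph{beats} $i$ if $u_i$ and $u_i'$ have different names relative to the $\ell$-th pair. By Lemma~\ref{lem:names}, of any two indices at least one beats the other. Among any $x$ indices, some index therefore beats at least $(x-1)/2$ of the others.

Repeatedly choose such an index among those remaining, and remove it together with all indices that it beats. Each step reduces $x+1$ by a factor of at least two, so the set $D$ of chosen indices has size at most $\lfloor\log(d+1)\rfloor$. Every index outside $D$ is beaten by one in $D$. We may thus take any $d_j$ indices outside $D$ as $I$, and let $\lambda(i)$ be an index in $D$ that beats $i$.
\end{proof}

To use these functions, we need to know how positions change between adjacent edges. For $p<p'$, a \emph{$(p,p')$-jump} is a pair of edges $e=S\cup\{v\}$ and $e'=S\cup\{v'\}$ in which $v$ has position $p$ in $e$ and $v'$ has position $p'$ in $e'$. Jumps are \emph{disjoint} if their ranges $[p,p']$ are pairwise disjoint.

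\begin{lemma}\label{lem:nojumps}
Let $h,k\ge2$, let $L\ge2$ be an integer and let $N=\tw_h(L)$. There is a coloring of the $k$-subsets of $\{0,\dots,N-1\}$ with $L^{O_{h,k}(1)}$ colors in which no color class contains $d_{h-1}$ disjoint jumps.
\end{lemma}

\begin{proof}
Put $d=d_{h-1}$ and let $X$ be the set of sequences of at most $k$ vertices. Then $|X|\le N^{k+1}\le\tw_{h-1}(2^{(k+1)L})$. Lemma~\ref{lem:many} gives functions $F_1,\dots,F_d$ whose values we may regard as binary strings of a fixed length $O_{h,k}(L)$.

Consider positions $p_1<p_1'<\dots<p_d<p_d'$ in $[k]$. For $e=\{x_1<\dots<x_k\}$, let
\[
u_i(e)=(x_{p_i},\dots,x_{p_i'-1}),\qquad u_i'(e)=(x_{p_i+1},\dots,x_{p_i'}),
\]
and let $w_i(e)$ be the list of the pairs $(u_\ell(e),u_\ell'(e))$ with $\ell\ne i$. Since $u_i(e)\ne u_i'(e)$ for all $i$, there is an $i$ for which $F_i(u_i(e);w_i(e))$ and $F_i(u_i'(e);w_i(e))$ differ. Record such an $i$, a digit in which the two strings differ, and the value of this digit in the first string. The color of $e$ consists of these records for all choices of the positions. There are $L^{O_{h,k}(1)}$ colors.

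Suppose that one color class contains a $(p_i,p_i')$-jump for each $i\in[d]$, where $p_1<p_1'<\dots<p_d<p_d'$. Let $i$ be the index that this color records for these positions, and let $e,e'$ be the corresponding jump. The two edges have the same vertices in all positions outside $[p_i,p_i']$, so $w_i(e)=w_i(e')$. Moreover, $u_i'(e)=u_i(e')$. Thus the second string for $e$ is the first string for $e'$, and the two edges record opposite values for the chosen digit. This is a contradiction.
\end{proof}

The next lemma is the only place where normality is needed.

\begin{lemma}\label{lem:jump}
Let $G$ be a normal $k$-graph on the integers and let $J$ be a part of a uniform partition for $G$. If $J$ contains a class $V_i$ with $k_i\ge2$, then $G$ has a jump whose two exchanged vertices lie in $J$.
\end{lemma}

\begin{proof}
Suppose that there is no such jump. Let $e$ and $e'$ be adjacent edges, both containing a vertex $x\in J$. Their exchanged vertices lie in the same part of the partition. If this part is $J$, they have the same position by assumption. If it is another part, they lie on the same side of $x$. In both cases, $x$ has the same position in $e$ and $e'$.

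By normality, each $x\in J$ therefore has the same position in all edges containing it. By assumption, exchangeable vertices in $J$ have equal positions. So all vertices of $V_i$ have the same position, and no edge contains two of them. This contradicts $k_i\ge2$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $h\ge3$ and let $G$ be a normal $k$-graph with $m(G)>(h-2)(d_{h-1}-1)$. Then $r(G;q)\ge\tw_h(q^{\Omega(1)})$.
\end{proposition}

\begin{proof}
Take the product of the colorings from Corollary~\ref{cor:intervals} and Lemma~\ref{lem:nojumps} with $L=\lfloor q^c\rfloor$. For small enough $c=c(h,k)>0$ and large $q$, it uses at most $q$ colors. Suppose that it contains a monochromatic copy of $G$, and take a uniform partition for this copy with all weights at most $h-1$.

The classes inside any one part contribute at most $h-2$ to the sum $m(G)=\sum_i(k_i-1)$. Hence at least $d_{h-1}$ parts contain a class with $k_i\ge2$. By Lemma~\ref{lem:jump}, each of these parts gives a jump. Different parts occupy disjoint ranges of positions, so these jumps are disjoint. This contradicts Lemma~\ref{lem:nojumps}.
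\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The $k$-graph $G$ is contained in $K(k_1,\dots,k_s;|V(G)|)$. So Lemma~\ref{lem:upper} gives the upper bound in c), which implies b). The upper bound in a) is \eqref{eq:ER}.

A hypergraph with a cut has at least two classes. If $s=1$, the coloring $\phi_{k,k}$ from Lemma~\ref{lem:cut} therefore contains no monochromatic copy of $G$. It has $\tw_k(L)$ vertices and $O_k(L)$ colors, which proves the lower bound in a).

For the lower bound in c), suppose first that $k_1\ge2$, and apply Corollary~\ref{cor:intervals} with $h=k_1$. In any uniform partition for a copy of $G$, the part containing $V_1$ has weight at least $k_1$. So this coloring has no monochromatic copy of $G$. If $k_1=1$, give all $k$-subsets of a set of size $\lfloor q^{1/k}\rfloor$ different colors. This avoids $G$, since $G$ has at least two edges.
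\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Since $d_2=2$, Proposition~\ref{prop:lower} with $h=3$ gives b). Since $(h-2)(d_{h-1}-1)=O(h^2\log h)$, it also gives c). The upper bound in a) is in Theorem~\ref{thm:tight}~c). If $m\le1$, then $k_1=m+1$ and the same theorem gives the lower bound. If $m=2$, the lower bound is b).
\end{proof}

\section{Examples}\label{sec:examples}

For $\ell>k$, the tight cycle $C_\ell^{(k)}$ has vertex set $\mathbb Z_\ell$, and its edges are the sets of $k$ consecutive vertices.

\begin{proposition}\label{prop:cycles}
Let $\ell>k\ge3$.
\begin{enumerate}[label=\alph*)]
\item The function $r(C_\ell^{(k)};q)$ is polynomial if $k$ divides $\ell$, and at least double exponential otherwise.
\item It has height $k$ if and only if $\gcd(k,\ell)=1$.
\item For $k=4$, the height is $1$ if $\ell\equiv0\pmod 4$, it is $3$ if $\ell\equiv2\pmod4$, and it is $4$ if $\ell$ is odd.
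\end{enumerate}
\end{proposition}

\begin{proof}
Consecutive edges are adjacent and the edges through any vertex are consecutive, so the cycle is normal. Let $g=\gcd(k,\ell)$. The vertices $i$ and $i+k$ are exchangeable, so each residue class modulo $g$ lies inside a class. Each residue class also meets every edge in $k/g$ vertices, so it is a union of classes. Hence $s=g$ and $m=k-g$. If $g<k$, then $m\ge k/2>1$. All three statements now follow from Theorems~\ref{thm:tight} and~\ref{thm:normal}.
\end{proof}

The facets of a triangulation of a closed connected $3$-manifold form a normal $4$-graph, because any two of them are joined through shared triangles and every vertex link is a $2$-sphere. Corollary~\ref{cor:four} therefore gives the height for every such triangulation.

The bases of a loopless matroid of rank $k\ge2$ form a normal $k$-graph. This follows from the basis exchange axiom, applied to the matroid and to its contractions by single elements. Two elements are exchangeable exactly when they lie in a common circuit, so the classes are the connected components of the matroid. Thus the hypergraph of bases has height $k$ if and only if the matroid is connected.

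Finally, every height from $1$ to $k$ occurs among normal $k$-graphs. Take $h+1$ of the $k$-subsets of a $(k+1)$-set, where $1\le h\le k$. Any two of them are adjacent. The $h+1$ omitted vertices form one class and every other vertex is a class by itself. So the type is $(h,1,\dots,1)$, and by Theorem~\ref{thm:tight} the height is $h$.

\section{Concluding remarks}\label{sec:concluding}

For normal $5$-graphs, our results determine the height for every type except $(3,2)$, where the bounds are double and triple exponential. This is the first case in which we cannot tell whether the height of a normal hypergraph is $m(G)+1$.

\begin{problem}
Find the height of $r(K(3,2;t);q)$ for $t\ge4$.
\end{problem}

More generally, for a normal hypergraph with $m=m(G)$ large, our lower and upper bounds are towers of heights $\Omega(\sqrt{m/\log m})$ and $m+1$. We do not know whether the height depends only on the type.

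It would also be interesting to know whether normality can be weakened to tight connectivity in Theorem~\ref{thm:normal}. For $k=4$ only the type $(2,2)$ is in question, since Theorem~\ref{thm:tight} handles all the others.

Our lower bounds apply to an arbitrary hypergraph through its tightly connected or normal subgraphs. This cannot be the whole story. Already for $k=3$, it is shown in \cite{BFS} that most Steiner triple systems have double-exponential growth, although no two of their edges are adjacent. A full solution of Problem~\ref{prob} will have to account for the way different tight components overlap.

\end{document}
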